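\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Rokhlin's quadratic form and Li's invariant of link maps in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lightfoot proved that Li's invariant $\omega$ of a link map $S^2\cup S^2\to S^4$ is given by an explicit formula in Kirk's invariant $\sigma$. We give a short proof, which shows that both sides of the formula are the value of Rokhlin's quadratic form on one curve. The proof applies to any choice of Whitney disks, so it also shows that $\omega$ is well defined.
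\end{abstract}

\section{Introduction}

A link map sends a disjoint union of spheres into a sphere so that different components have disjoint images, and a link homotopy is a deformation through such maps. The subject began with Milnor's work \cite{Mi} on circles in $S^3$. We are concerned with link maps
\[
   f:S^2_+\cup S^2_-\to S^4 .
\]

The first of these known to be nontrivial up to link homotopy was found by Fenn and Rolfsen \cite{FR}. Kirk \cite{Ki} then introduced a pair of polynomials $\sigma(f)=(\sigma_+(f),\sigma_-(f))$, which record how the double point loops of each component link the other component. If $\sigma_\pm(f)=0$, one can arrange that the double points of $f(S^2_\pm)$ are paired by Whitney disks missing $f(S^2_\mp)$. From these disks Li \cite{Li} extracted a secondary invariant $\omega_\pm(f)\in\Z_2$, whose proof of invariance was completed in \cite{L1}. It was meant to detect link maps in the kernel of $\sigma$. Pilz \cite{Pi} found a mistake in the proposed examples, and Lightfoot showed that there can be none.

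\begin{theorem}[Lightfoot \cite{L2}]\label{thm:main}
Suppose that the link map $f$ has $\sigma_-(f)=0$, and write $\sigma_+(f)=\sum_{n\geq1}a_n(s^n-1)$. Then
\[
   \omega_-(f)=\sum_{n\,\equiv\,2\ (\mathrm{mod}\ 4)}a_n \mod 2 .
\]
\end{theorem}

The same holds with the components exchanged, which gives the following.

\begin{corollary}\label{cor:main}
Both $\omega_+$ and $\omega_-$ vanish on the kernel of $\sigma$.
\end{corollary}

Corollary \ref{cor:main} also follows from the later theorem of Schneiderman and Teichner \cite{ST} that $\sigma$ is injective, which rests on Freedman's disk embedding theorem. The proof of Theorem \ref{thm:main} in \cite{L2} unknots $f(S^2_-)$, builds a basis for $\pi_2$ of its complement, permutes its double points by an isotopy, surgers its Whitney disks off $f(S^2_+)$, and applies Kirk's computation of the image of $\sigma$.

Our proof needs none of these steps. We tube $f(S^2_-)$ into an embedded surface $\Sigma$. In the infinite cyclic cover of the exterior of $\Sigma$ we divide $f(S^2_+)$ twice by $1-s$, which produces a surface $D$ bounded by a curve $c$ on $\Sigma$. Evaluating Rokhlin's form on $c$ with the Whitney disks gives the left side of the formula, and evaluating it with $D$ gives the right side.

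The tools are classical. The tubing, with the values of Rokhlin's form on the resulting basis, is the standard way to compare Whitney disks with the Arf invariant of Freedman and Kirby \cite{FK}; see \cite[Section 2]{CST}. The division by $1-s$ is modeled on Cochran's derivatives of classical links \cite{Co}, whose relation to $\sigma$ goes back to Jin (see \cite[Section 1.1]{ST}). Extracting a factor $(1-s)^4$ from the self-intersection of $f(S^2_+)$ is also the last step of \cite{L2}. What we add is the curve $c$ and the two evaluations.

Section \ref{sec:prelim} recalls the intersection theory and the invariants, and proves the division lemma. Section \ref{sec:proof} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $\equiv$ for congruence modulo $2$. A surface or 3-manifold \emph{in} a space $Y$ is a smooth map to $Y$ from a compact oriented manifold, which need not be connected. Such maps are taken in general position, and intersections are counted in their domains. Since $\Omega_2(Y)\cong H_2(Y)$ \cite{CF}, a nullhomologous closed surface in $Y$ bounds a 3-manifold in $Y$.

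\subsection{Intersection numbers and Rokhlin's form}\label{sec:int}

Let $\Sigma\subset S^4$ be a closed, connected, oriented, embedded surface, and let $X$ be the complement of an open tubular neighborhood. Choose $\phi:X\to S^1=\R/\Z$ whose degree on each loop is the linking number of that loop with $\Sigma$. We may identify the closed neighborhood with $\Sigma\times D^2$ and take $\phi$ to be the projection on $\partial X=\Sigma\times S^1$.

A \emph{curve} on $\Sigma$ is an oriented closed 1-submanifold, possibly disconnected or empty. By Alexander duality, linking numbers give an isomorphism $H_2(X)\cong\operatorname{Hom}(H_1(\Sigma),\Z)$. For curves $a$ and $c$ we have
\begin{equation}\label{eq:rim}
   \lk(a,c\times S^1)=\pm\, a\cdot c
\end{equation}
with a universal sign, because $c\times S^1$ bounds $c\times D^2$. Hence, by Poincar\'e duality on $\Sigma$, every class in $H_2(X)$ is represented by some $c\times S^1$.

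Let $\widetilde X$ be the infinite cyclic cover pulled back by $\phi$ from $\R\to S^1$, with deck transformation $s$. A \emph{lifted surface} is a surface $A$ in $X$, meeting $\partial X$ exactly in its boundary, together with a lift $\widetilde A$ to $\widetilde X$. Giving the lift amounts to giving a function $A\to\R$ that reduces to $\phi$ modulo $\Z$. For lifted surfaces with disjoint boundaries, the equivariant intersection number is
\[
   \lambda(A,B)=\sum_{j\in\Z}(\widetilde A\cdot s^j\widetilde B)\,s^j\in\Z[s,s^{-1}].
\]
It is unchanged by homotopies that keep the boundaries disjoint in $\partial X$. Exchanging $A$ and $B$ replaces $s$ by $s^{-1}$, and setting $s=1$ gives $A\cdot B$.

A \emph{membrane} is a generically immersed surface $P$ in $S^4$ whose boundary is a curve on $\Sigma$, and which is normal to $\Sigma$ along $\partial P$ and transverse to it elsewhere. Let $P'$ be the pushoff of $P$ along a generic normal vector field that is nonzero and tangent to $\Sigma$ along $\partial P$. If the field can be chosen without zeros, we call $P$ \emph{framed}. In that case $P\cdot P'$ is even, since each double point of $P$ contributes two points. We use the following classical fact.

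\begin{lemma}[Rokhlin \cite{Ro}; see also \cite{FK,Ma}]\label{lem:rokhlin}
There is a function $q:H_1(\Sigma;\Z_2)\to\Z_2$ satisfying $q(a+b)=q(a)+q(b)+a\cdot b$ such that, for every membrane $P$,
\[
   q(\partial P)\equiv P\cdot P'+\#(\inte P\cap\Sigma).
\]
\end{lemma}

This formulation is given for embedded membranes in \cite[Section 1]{Hi}. The immersed case follows, as replacing a double point of $P$ by an annulus changes neither term.

\subsection{The invariants $\sigma$ and $\omega$}\label{sec:inv}

Perturb $f$ so that $F_\pm=f(S^2_\pm)$ are generically immersed. For a double point $p$ of $F_\pm$, take a loop on $F_\pm$ that changes branches once, at $p$, and let $n(p)$ be the absolute value of its linking number with $F_\mp$. Kirk's link homotopy invariant \cite{Ki} is
\[
   \sigma_\pm(f)=\sum_p\sign(p)\,(s^{n(p)}-1),
\]
where $p$ runs over the double points of $F_\pm$.

Suppose that $\sigma_-(f)=0$. To define $\omega_-(f)$, one makes a link homotopy after which the following data exist \cite{Li}. The double points of $F_-$ fall into oppositely signed pairs $p_i^+,p_i^-$, for $1\le i\le k$, with $n(p_i^+)=n(p_i^-)=n_i$. Each pair has an immersed Whitney disk $W_i$ in $S^4\setminus F_+$. Its boundary consists of two arcs $\gamma_i,\gamma_i'$ on $F_-$ that join $p_i^+$ to $p_i^-$ and lie on different branches at each end. The circles $\partial W_i$ are simple and disjoint, and contain no further double points. The disks are framed, meaning that $W_i$ has a nowhere zero normal field which is normal to $F_-$ along $\gamma_i$ and tangent to $F_-$ along $\gamma_i'$. Their interiors meet $F_-$ transversely, away from all the arcs.

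For $x\in\inte W_i\cap F_-$, take a loop that goes from $x$ to $\gamma_i'$ in $W_i$ and returns along $F_-$ without changing branches. Let $m_i(x)$ be its linking number with $F_+$. Li's invariant is the sum of $n_i+m_i(x)+n_im_i(x)$ over all $i$ and $x$, modulo $2$. In other words,
\begin{equation}\label{eq:omega}
   \omega_-(f)\equiv\sum_{i=1}^k\,(M_i+n_iN_i+n_iM_i),
\end{equation}
where $N_i=\#(\inte W_i\cap F_-)$ and $M_i=\sum_x m_i(x)$.

We shall evaluate \eqref{eq:omega} for arbitrary data of this kind. In particular, we do not assume that it is independent of the choices.

\subsection{Dividing a surface by $1-s$}

We keep the notation of Section \ref{sec:int}.

\begin{lemma}\label{lem:cut}
Let $A$ be a closed lifted surface and $c$ a curve on $\Sigma$. Let $Y$ be a 3-manifold in $X$ with $\partial Y=A\sqcup-(c\times S^1)$, meeting $\partial X$ only in $c\times S^1$. Then $Y$ contains a surface $B$, with boundary $c\times\{r\}$ for some $r\in S^1$, that can be oriented and lifted so that the following hold.
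\begin{enumerate}
\item[\textup{(i)}] For each closed 1-manifold $Z$ in $Y$, the intersection number of $Z$ and $B$ in $Y$ is congruent to $\lk(Z,\Sigma)$ modulo $2$.
\item[\textup{(ii)}] $\lambda(A,G)=(1-s)\,\lambda(B,G)$ for each lifted surface $G$ whose boundary misses $c\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the function $A\to\R$ defining the lift to a function $h:Y\to\R$ supported in a collar of $A$. The map $\psi=\phi-h:Y\to S^1$ is homotopic to $\phi$, is zero on $A$, and is the projection on $c\times S^1$. Choose a regular value $r\in(0,1)$ and put $B=\psi^{-1}(r)$. Both numbers in (i) are, up to sign, the degree of $\psi$ on $Z$.

Cut $Y$ open along $B$. On the resulting manifold, $\psi$ lifts to a function $\widetilde\psi$ with values in $[r-1,r]$, and $\widetilde\psi+h$ defines a lift of this manifold to $\widetilde X$. Its boundary consists of the given lift $\widetilde A$, two oppositely oriented lifts of $B$ that differ by $s$, and a part lying over $c\times S^1$. With a suitable orientation of $B$, the boundary is therefore
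\[
   \widetilde A-\widetilde B+s\widetilde B+(\text{a chain over }c\times S^1).
\]
Since $\partial G$ misses $Y$, this boundary has zero intersection number with each $s^j\widetilde G$. The last summand misses $s^j\widetilde G$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix data as in Section \ref{sec:inv}. In Section \ref{sec:tube} we construct the surface $\Sigma$, a curve $c$ on it, and a surface $D$ that spans $c$. In Section \ref{sec:whitney} we show that $\omega_-(f)=q(c)$. In Section \ref{sec:relate} we use $D$ to compute $q(c)$ from $\sigma_+(f)$.

\subsection{Tubing and dividing}\label{sec:tube}

For each $i$, take a thin normal circle bundle of $F_-$ over the arc $\gamma_i$. This is a tube, and we may assume that its ends bound small disks about $p_i^+$ and $p_i^-$ on the branches containing $\gamma_i'$. Delete these disks from $F_-$ and attach the tubes. As $p_i^+$ and $p_i^-$ have opposite signs, the result is an oriented embedded surface $\Sigma$ of genus $k$. We choose its exterior $X$ to contain $F_+$ in its interior. The difference between $\Sigma$ and $F_-$ bounds the solid tubes, which miss $F_+$. So a loop on $F_+$ has the same linking number with $\Sigma$ as with $F_-$.

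Let $E_i$ be the normal disk of $F_-$ at the midpoint of $\gamma_i$, with boundary $u_i$ on the tube. Let $W_i^\circ$ be $W_i$ with the strip inside the solid tube removed, and let $w_i=\partial W_i^\circ$. The curves $u_i,w_i$ form a symplectic basis of $H_1(\Sigma)$.

Both disks are framed membranes. For $E_i$, use the direction of $\gamma_i$. For $W_i^\circ$, use the Whitney framing: along $\gamma_i$ it is normal to both $F_-$ and $W_i$, and so it is tangent to the tube. The interior of $E_i$ meets $\Sigma$ once, at its center, and that of $W_i^\circ$ meets $\Sigma$ in the $N_i$ points of $\inte W_i\cap F_-$. Thus
\begin{equation}\label{eq:qbasis}
   q(u_i)=1,\qquad q(w_i)\equiv N_i .
\end{equation}

These disks miss $F_+$, so every loop on $\Sigma$ has linking number zero with $F_+$. By Alexander duality, $F_+$ bounds a 3-manifold $V$ in the interior of $X$. Lift the sphere $F_+$ to $\widetilde X$ and apply Lemma \ref{lem:cut} to $V$, with the empty curve. We obtain a closed lifted surface $C\subset V$.

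Next choose a curve $c$ on $\Sigma$ such that $C$ is homologous to $c\times S^1$ in $X$. Then $C\sqcup-(c\times S^1)$ bounds a 3-manifold in $X$, which we push off $\partial X$ except along $c\times S^1$. Applying Lemma \ref{lem:cut} again, we obtain a lifted surface $D$ with boundary $c\times\{r\}$. Together the two applications give
\begin{equation}\label{eq:twice}
   \lambda(F_+,G)=(1-s)^2\,\lambda(D,G)
\end{equation}
for every lifted surface $G$ whose boundary misses $c\times S^1$.

\subsection{Whitney disks and the curve $c$}\label{sec:whitney}

\begin{proposition}\label{prop:omega}
We have $\omega_-(f)=q(c)$.
\end{proposition}

To find the class of $c$, we compute its intersections with the basis.

\begin{lemma}\label{lem:recip}
Let $P$ be one of the disks $E_i$, $W_i^\circ$. For $x\in\inte P\cap\Sigma$, let $m(x)$ be the linking number of $F_+$ with a loop that goes from $x$ to $\partial P$ in $P$ and returns along $\Sigma$. Then $\partial P\cdot c\equiv\sum_x m(x)$.
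\end{lemma}

\begin{proof}
Since $\partial P$ misses $V$, and $\partial V=F_+$ misses $P$, the intersection of $P$ and $V$ is a closed 1-manifold $Z$, which maps to both $P$ and $V$. We compute $\lk(Z,\Sigma)$ in two ways.

First view $Z$ in $V$. The points where it meets $C$ are the intersection points of $P$ with $C$ in $S^4$. By Lemma \ref{lem:cut}(i) and \eqref{eq:rim},
\[
   \lk(Z,\Sigma)\equiv P\cdot C\equiv\lk(\partial P,C)\equiv\partial P\cdot c .
\]

Now view $Z$ in the disk $P$. Modulo $2$ it bounds the region $R\subset\inte P$ of points from which a generic arc to $\partial P$ crosses $Z$ an odd number of times. These crossings are the intersections of the arc with $V$. For an arc starting at $x$, their number is congruent to $m(x)$, because the return path along $\Sigma$ misses $V$. Hence $\lk(Z,\Sigma)\equiv\#(R\cap\Sigma)\equiv\sum_x m(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
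For $P=W_i^\circ$, the loop defining $m_i(x)$ can be chosen to avoid the deleted disks and strip, so $m(x)\equiv m_i(x)$. For $P=E_i$, take a loop that goes radially from the center to the tube, follows the tube to its end near $p_i^+$, and returns along $F_-\cap\Sigma$. Collapsing the solid tube onto $\gamma_i$ turns it into a loop on $F_-$ that changes branches once, at $p_i^+$. So $m(x)\equiv n_i$.

Lemma \ref{lem:recip} now gives $w_i\cdot c\equiv M_i$ and $u_i\cdot c\equiv n_i$. Therefore $c=\sum_i(M_iu_i+n_iw_i)$ in $H_1(\Sigma;\Z_2)$. By Lemma \ref{lem:rokhlin} and \eqref{eq:qbasis},
\[
   q(c)\equiv\sum_i\bigl(M_i\,q(u_i)+n_i\,q(w_i)+n_iM_i\bigr)\equiv\sum_i(M_i+n_iN_i+n_iM_i),
\]
and this is \eqref{eq:omega}.
\end{proof}

\subsection{From $\sigma_+$ to $\omega_-$}\label{sec:relate}

Perturb $D$, relative to its boundary, to a generic immersion. Let $D'$ be its pushoff along a generic normal field that is nonzero and tangent to $\Sigma\times\{r\}$ along $\partial D$, with the induced lift. Adding radial annuli in $\Sigma\times D^2$ turns $D$ into a membrane for $c$ whose interior misses $\Sigma$, and turns $D'$ into its pushoff. By Proposition \ref{prop:omega} and Lemma \ref{lem:rokhlin},
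\begin{equation}\label{eq:DD}
   \omega_-(f)\equiv D\cdot D'.
\end{equation}

The boundary of $D'$ misses $c\times S^1$, and $\lambda(D,F_+)=\lambda(D',F_+)$ because $F_+$ is closed. Using \eqref{eq:twice} first with $G=F_+$ and then with $G=D'$, we get
\begin{equation}\label{eq:four}
   \lambda(F_+,F_+)=(1-s)^2\,\lambda(D',F_+)=(1-s)^2(1-s^{-1})^2\,\lambda(D',D).
\end{equation}

We can also compute the left side from a pushoff of $F_+$. Each double point $p$ contributes $\sign(p)(s^{n(p)}+s^{-n(p)})$, and the zeros of the normal field contribute a constant. The constant is determined by the value at $s=1$, which is $F_+\cdot F_+=0$ since we are in $S^4$. So
\begin{equation}\label{eq:wall}
   \lambda(F_+,F_+)=\sum_{n\geq1}a_n(s^n+s^{-n}-2).
\end{equation}

Put $s=e^t$ in \eqref{eq:four} and \eqref{eq:wall}, and expand at $t=0$:
\[
   \sum_n a_n\Bigl(n^2t^2+\frac{n^4}{12}\,t^4\Bigr)=(D\cdot D')\,t^4+O(t^5).
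\]
The coefficient of $t^2$ gives $\sum_n n^2a_n=0$, recovering a relation of Kirk \cite{Ki}. The coefficient of $t^4$ then gives
\[
   D\cdot D'=\sum_n a_n\,\frac{n^4}{12}=\sum_n a_n\,\frac{n^2(n^2-1)}{12}.
\]
The number $n^2(n^2-1)$ is always a multiple of $12$. It is a multiple of $8$ if $n$ is odd or divisible by $4$, and is four times an odd number otherwise. So the integer $n^2(n^2-1)/12$ is odd exactly when $n$ is $2$ modulo $4$. With \eqref{eq:DD}, this proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Co} T. D. Cochran, Geometric invariants of link cobordism, \textit{Comment. Math. Helv.} \textbf{60} (1985) 291--311.

\bibitem{CST} J. Conant, R. Schneiderman and P. Teichner, Universal quadratic forms and Whitney tower intersection invariants, \textit{Geom. Topol. Monogr.} \textbf{18} (2012) 35--60; arXiv:1207.0109.

\bibitem{CF} P. E. Conner and E. E. Floyd, \textit{Differentiable Periodic Maps} (Springer, Berlin, 1964).

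\bibitem{FR} R. Fenn and D. Rolfsen, Spheres may link homotopically in 4-space, \textit{J. London Math. Soc.} \textbf{34} (1986) 177--184.

\bibitem{FK} M. Freedman and R. Kirby, A geometric proof of Rochlin's theorem, \textit{Proc. Sympos. Pure Math.} \textbf{32}, Part 2 (1978) 85--97.

\bibitem{Hi} S. Hirose, On diffeomorphisms over surfaces trivially embedded in the 4-sphere, \textit{Algebr. Geom. Topol.} \textbf{2} (2002) 791--824.

\bibitem{Ki} P. Kirk, Link maps in the four sphere, in \textit{Differential Topology (Siegen, 1987)}, Lecture Notes in Math. 1350 (Springer, Berlin, 1988).

\bibitem{Li} G.-S. Li, An invariant of link homotopy in dimension four, \textit{Topology} \textbf{36} (1997) 881--897.

\bibitem{L1} A. Lightfoot, On invariants of link maps in dimension four, \textit{J. Knot Theory Ramifications} \textbf{25} (2016); arXiv:1512.09154.

\bibitem{L2} A. Lightfoot, The triviality of a certain invariant of link maps in the four-sphere, arXiv:1609.06166 (2016). See also: Detecting Whitney disks for link maps in the four-sphere, \textit{J. Knot Theory Ramifications} \textbf{26} (2017), doi:10.1142/S0218216517500778.

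\bibitem{Ma} Y. Matsumoto, An elementary proof of Rochlin's signature theorem and its extension by Guillou and Marin, in \textit{\`A la recherche de la topologie perdue}, Progr. Math. 62 (Birkh\"auser, Boston, 1986) 119--139.

\bibitem{Mi} J. Milnor, Link groups, \textit{Ann. of Math.} \textbf{59} (1954) 177--195.

\bibitem{Pi} A. Pilz, Verschlingungshomotopie von 2-Sph\"aren im 4-dimensionalen Raum, Diploma thesis, Universit\"at Siegen (1997).

\bibitem{Ro} V. A. Rokhlin, Proof of Gudkov's hypothesis, \textit{Funct. Anal. Appl.} \textbf{6} (1972) 136--138.

\bibitem{ST} R. Schneiderman and P. Teichner, The group of disjoint 2-spheres in 4-space, \textit{Ann. of Math.} \textbf{190} (2019) 669--750; arXiv:1708.00358.

\end{thebibliography}

\end{document}
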